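# On the Linear Structure of Optimal Secure Distributed Linearly Separable Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

In secure distributed linearly separable computation, a user recovers linear combinations of $K$ messages from any $N_{\rm r}$ of $N$ servers and must learn nothing else about the messages. The servers share a random key, and the central question is how large this key must be when the communication cost is optimal. The known converse bounds measure the longest chain of servers in the data assignment.

We prove that every scheme meeting the cut-set bound on communication has a linear transcript: for each value of the key, the answers of all servers are together equivalent to a linear function of the messages. The encoders, the assignment, the computation cost and the demand are arbitrary. Using the polynomial Freiman–Ruzsa theorem, we show that the resulting bound on the key persists under vanishing error, leakage and excess rate. Rank arguments therefore become converses against all codes.

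For the computation of a sum, this improves the chain bound exponentially on almost all assignments. If each of $K\ge N$ datasets is placed on a random half of the servers, the normalized key size is at least $N^{1/2-o(1)}$, while the chain bound is $O(\log K)$. For short messages and enough datasets it is exactly $N_{\rm r}-1$. For an explicit assignment, the optimal key size is $\log_2(N+1)-1$ in characteristic two and at least $N^{0.27}$ in every odd characteristic. We also show that optimal communication can raise the key size from $O(\log N)$ to $\Omega(N)$. Finally, we determine the optimum over all balanced assignments whenever the communication reduction factor is at least twice the number of stragglers.

## I. Introduction

Distributed linearly separable computation [2] generalizes gradient coding [3]. Each of $K$ datasets yields a message of $L$ symbols and is stored on $M$ of $N$ servers. The user wants $K_{\rm c}$ linear combinations of the messages from the answers of any $N_{\rm r}$ servers. We write $M=N-N_{\rm r}+m$, so that $m=1$ is the minimum computation cost.

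Wan, Sun, Ji and Caire [1] required in addition that the answers of all servers reveal nothing beyond the task. They showed that a shared key secures any linear scheme without extra communication, and they asked for the smallest key. The following is known for $K_{\rm c}=1$.

- *Minimum computation cost.* The *chain bound* [1, Theorem 3] states that the normalized key size is at least $\tau-1$. Here $\tau$ is the length of the longest sequence of servers in which each server stores a dataset that its predecessors lack. The bound is tight for the cyclic and fractional repetition assignments.
- *General computation cost.* The optimal communication cost under linear coding is $N_{\rm r}/m$ [4], [5]. Zhou, Huang, Wan and Qiu [6] extended the chain bound to $m>1$ under linear coding. Their schemes match it at some parameters, including $M\mid N$.
- *Prescribed assignments.* When the assignment is given and cannot be designed, the optimal communication cost is known [5], and so are order-optimal schemes with groupwise keys [7]. For the key size, the chain bound is the only general converse we know of.

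For a linear scheme, the key size is the rank of a matrix whose zero pattern is dictated by the assignment, minus one. The chain bound is the elementary lower bound on this rank given by a triangular submatrix (see [21]). Much stronger rank bounds exist, but they normally say nothing about nonlinear codes. Indeed, nonlinear codes beat linear ones in network coding [8], sum-networks [9] and index coding [10].

A small example shows why the present problem is different. Let $K=N=3$, $N_{\rm r}=2$, and let server $n$ lack dataset $n$. The user wants $W_1+W_2+W_3$, and each answer $X_n$ has $L$ symbols. Fix the key. The answer $X_1$ is independent of the sum, while $(X_1,X_2)$ determines it. Since $X_2$ is no longer than the sum, $X_2$ is a function of $X_1$ and the sum. The same holds for $X_3$.

Now add a vector $v$ to $W_1$. This leaves $X_1$ unchanged and adds $v$ to the sum, so the new answers are determined by the old answers and $v$. The other messages behave in the same way. Two inputs with equal answers thus have equal answers after any common shift. Whatever the encoders are, the inputs with given answers form a coset of a subgroup.

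We ask two questions. (i) Is this linearity a general and robust feature of optimal schemes? (ii) If so, how far is the true key size from the chain bound?

Several of our tools come from elsewhere. The passage from shift invariance to a subgroup resembles the treatment of path-independent streaming algorithms in [11], [12]. There the invariance is assumed or obtained by modifying the algorithm, whereas here optimality forces it. Our robust version uses the entropic polynomial Freiman–Ruzsa theorem [13]. That theorem was applied to Reed–Muller codes in [14], and Sun [15] used sumset inequalities in converses for distributed linear computation. Once linearity is established, we use standard minrank methods: tensor products [16], [17], intersection polynomials [18], [19], [10], and counting as in [20].

### Contributions

- We prove that every scheme meeting the cut-set bound has a linear transcript, for all $m$ and $K_{\rm c}$ (Theorem 1).
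- We prove that no scheme approaching the cut-set bound, even with vanishing error and leakage, uses less randomness than the best linear scheme with unrestricted communication (Theorem 2). This is our main result.
- We obtain a polynomial converse for almost all assignments, where the chain bound is logarithmic. For short messages the converse is exact (Theorem 3).
- We show that the optimal key size can change exponentially with the characteristic of the field (Theorem 4), and with the communication cost (Theorem 5).
- We determine the optimal key size over all balanced assignments, for every $N$, when $m\ge 2(N-N_{\rm r})$ (Theorem 6).

### Paper Organization

Section II describes the model. Section III presents the results. Section IV proves Theorem 2, and Section V concludes. The remaining proofs are in the Appendices.

### Notation Convention

We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. The field $\mathbb F_q$ is fixed and has characteristic $p$. The words *linear* and *subspace* refer to the prime field $\mathbb F_p$ unless another field is named. Entropies and logarithms are in base $q$ unless another base is shown. Our $M$ is denoted $\mathsf M'$ in [1].

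## II. System Model

The messages $W=(W_1,\dots,W_K)$ are uniform on $\mathcal V=(\mathbb F_q^L)^K$. The user wants $\Sigma=\sigma(W):=\mathbf G\,[W_1;\dots;W_K]$, where $\mathbf G\in\mathbb F_q^{K_{\rm c}\times K}$ has full row rank and no zero column. When $K_{\rm c}=1$, we take $\Sigma=W_1+\dots+W_K$. The number of stragglers is $s=N-N_{\rm r}\ge1$.

*Data assignment phase.* Dataset $k$ is stored on a set $\mathcal H_k$ of $M=s+m$ servers, where $m\ge1$. Let $\mathcal F_k=[N]\setminus\mathcal H_k$, so that $|\mathcal F_k|=N_{\rm r}-m$. The assignment $\mathbf Z=(\mathcal H_1,\dots,\mathcal H_K)$ is *balanced* if every server stores $KM/N$ datasets, as in [1]. All servers receive a discrete random variable $Q$ independent of $W$. The randomness size is $\eta=H(Q)/L$.

*Computing phase.* Server $n$ sends $X_n\in\mathbb F_q^{T_n}$, an arbitrary function of $Q$ and of the messages $W_k$ with $n\in\mathcal H_k$. We write $X_{\mathcal S}=(X_n:n\in\mathcal S)$ and call $X=X_{[N]}$ the *transcript*.

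*Decoding phase.* The user must recover $\Sigma$ from $X_{\mathcal A}$ for every set $\mathcal A$ of $N_{\rm r}$ servers. The communication cost is $R=\max_{\mathcal A}\sum_{n\in\mathcal A}T_n/L$.

Let $u$ be the minimum over $k$ of the rank of the columns of $\mathbf G$ indexed by $\{j:\mathcal H_j=\mathcal H_k\}$. For $K_{\rm c}=1$ we have $u=1$. The servers in $\mathcal F_k$ see none of these messages, so

$$H(\Sigma\mid X_{\mathcal F_k},Q)\ge uL. \tag{1}$$

Any $m$ servers of $\mathcal H_k$ complete $\mathcal F_k$ to a responding set, so together they send at least $uL$ symbols. This is the *cut-set bound*.

For $\epsilon\ge0$, an *$\epsilon$-scheme* is a scheme of any block length $L$ such that, for all $n$ and all $|\mathcal A|=N_{\rm r}$,

$$T_n\le\Big(\frac um+\epsilon\Big)L,\qquad H(\Sigma\mid X_{\mathcal A})\le\epsilon L,\qquad I(W;X\mid\Sigma)\le\epsilon L. \tag{2}$$

A $0$-scheme is called *exact*. We define

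$$\eta^\star(\mathbf Z)=\lim_{\epsilon\downarrow0}\ \inf\{\eta:\text{ an $\epsilon$-scheme for $\mathbf Z$ has randomness size }\eta\}.$$

Lower bounds on $\eta^\star(\mathbf Z)$ apply to exact schemes and, by Fano's inequality, to schemes with vanishing error probability and leakage rate.

For a balanced assignment, the first condition in (2) expresses optimality of $R$. Averaging the cut-set bound over $k$ shows that the mean of the $T_n$ is at least $uL/m$. Thus $R\ge uN_{\rm r}/m$. Equality forces all responding sets to have the same total length, and hence $T_n=uL/m$ for all $n$. The same argument applies with errors of order $\epsilon L$.

Exact schemes exist for every assignment when $K_{\rm c}=1$, as recalled below. For $m=1$ they also exist for the cyclic assignment and generic demands with $K_{\rm c}\le KN_{\rm r}/N$ [1], [2].

Throughout, $\delta$ denotes a nonnegative quantity that may change from line to line. It depends only on $\epsilon,q,N,K$, tends to zero with $\epsilon$, and is zero for $\epsilon=0$. It never depends on $L$.

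## III. Main Results

We begin with the entropy relations forced by (2).

**Lemma 1.** *In every $\epsilon$-scheme, for all $k$ and $\mathcal T\subseteq\mathcal H_k$,*

$$H(X_{\mathcal T}\mid X_{\mathcal F_k},Q)\ge\Big(\frac um\min\{|\mathcal T|,m\}-\delta\Big)L, \tag{3}$$

$$H(X\mid X_{\mathcal F_k},\Sigma,Q)\le\delta L, \tag{4}$$

$$\eta\ge H(X\mid Q)/L-K_{\rm c}-\epsilon. \tag{5}$$

*Proof.* First let $|\mathcal T|=m$, and write $\mathcal F=\mathcal F_k$. By the chain rule,

$$H(X_{\mathcal T}\mid X_{\mathcal F},\Sigma,Q)=H(X_{\mathcal T}\mid X_{\mathcal F},Q)+H(\Sigma\mid X_{\mathcal F\cup\mathcal T},Q)-H(\Sigma\mid X_{\mathcal F},Q).$$

The middle term on the right is at most $\epsilon L$, and the last entropy is at least $uL$ by (1). Nonnegativity of the left side gives (3) for $|\mathcal T|=m$. Other sizes follow by monotonicity and the bound on $T_n$.

The first term on the right is at most $(u+m\epsilon)L$, so the left side is at most $(m+1)\epsilon L$. Covering $\mathcal H_k$ by $m$-sets gives (4). Finally,

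$$H(Q)\ge H(X\mid W)=H(X\mid\Sigma)-I(W;X\mid\Sigma)\ge H(X\mid Q)-K_{\rm c}L-\epsilon L.\qquad∎$$

Let $\mathcal J_n\subseteq\mathcal V$ be the subspace of inputs that vanish on all datasets stored by server $n$. Call a subspace $\mathcal Y\subseteq\mathcal V$ *admissible* if

$$\bigcap_{n\in\mathcal A}(\mathcal Y+\mathcal J_n)\subseteq\ker\sigma\qquad\text{whenever }|\mathcal A|=N_{\rm r}. \tag{6}$$

Its normalized rank is $\rho(\mathcal Y)=\frac1L\log|\mathcal V/\mathcal Y|$.

**Theorem 1.** *Consider an exact scheme and a value $\theta$ of $Q$ of positive probability. There is an admissible subspace $\mathcal Y_\theta$ such that, given $Q=\theta$, two inputs have the same transcript if and only if their difference lies in $\mathcal Y_\theta$. For some $\theta$, we have $\rho(\mathcal Y_\theta)\le\eta+K_{\rm c}$.*

*Proof.* Let $x(w)$ be the transcript on input $w$ given $Q=\theta$. Every input has positive probability. Hence $x(w)$ determines $\sigma(w)$, and by (4) the pair $(x_{\mathcal F_k}(w),\sigma(w))$ determines $x(w)$.

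Suppose $x(w)=x(w')$, and let $v\in\mathcal V$ be supported on dataset $k$. Adding $v$ changes neither $x_{\mathcal F_k}(w)$ nor $x_{\mathcal F_k}(w')$, and $\sigma(w+v)=\sigma(w'+v)$. Therefore $x(w+v)=x(w'+v)$. Such vectors $v$ generate $\mathcal V$, so equality of transcripts is invariant under all translations. Its classes are thus the cosets of $\mathcal Y_\theta=\{w:x(w)=x(0)\}$, which is an additive subgroup and hence a subspace.

The function $x_n$ is invariant under translation by $\mathcal Y_\theta+\mathcal J_n$. So a vector $v$ in the intersection in (6) satisfies $x_{\mathcal A}(v)=x_{\mathcal A}(0)$, which implies $\sigma(v)=0$. Finally, $H(X\mid Q=\theta)=\rho(\mathcal Y_\theta)L$, and (5) gives the last claim. ∎

The same argument shows that the common kernel of linear, key-free encoders that permit decoding is admissible. In the other direction we use the masking of [1, Theorem 2], in the following form.

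**Lemma 2.** *Linear key-free encoders that all vanish on an admissible $\mathcal Y$ can be made perfectly secure with randomness size $\rho(\mathcal Y)-K_{\rm c}$. The answer lengths and the decoding sets are preserved.*

*Proof.* Let $Q$ be uniform on a complement of $\mathcal Y$ in $\ker\sigma$, and apply the encoders to $W+Q$. We have $\sigma(W+Q)=\Sigma$. Given $W$, the coset $W+Q+\mathcal Y$ is uniform among the cosets on which $\sigma$ equals $\Sigma$. ∎

As an example, take $K_{\rm c}=1$ and the *polynomial scheme* [4], [5]. Split $W_k$ into $m$ parts, and choose distinct points $z_1,\dots,z_N,\beta_1,\dots,\beta_m$, in an extension field if necessary. Let $f_k$ be the polynomial of degree less than $N_{\rm r}$ that vanishes at $z_n$ for $n\in\mathcal F_k$ and takes the parts of $W_k$ as its values at the $\beta_j$. Server $n$ sends $\sum_kf_k(z_n)$. The normalized rank is at most $N_{\rm r}/m$, so Lemma 2 gives

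$$\eta^\star(\mathbf Z)\le N_{\rm r}/m-1\qquad\text{for every }\mathbf Z. \tag{7}$$

Now define

$$\lambda(\mathbf Z)=\inf\{\rho(\mathcal Y):L\ge1,\ \mathcal Y\text{ admissible}\}.$$

Given an admissible $\mathcal Y$, server $n$ can send $w\bmod(\mathcal Y+\mathcal J_n)$, and (6) ensures decoding. Together with Lemma 2 and (5), this identifies $\lambda(\mathbf Z)-K_{\rm c}$. It is the infimum of the randomness size over zero-error, perfectly secure *linear* schemes with no restriction on communication.

Theorem 1 bounds exact schemes by this quantity, but its proof breaks down as soon as $\epsilon>0$. Our main result, proved in Section IV, removes that restriction.

**Theorem 2.** *For every field $\mathbb F_q$, demand $\mathbf G$, computation cost $m$ and assignment $\mathbf Z$,*

$$\eta^\star(\mathbf Z)\ge\lambda(\mathbf Z)-K_{\rm c}.$$

Thus every converse for linear schemes that does not use the answer lengths holds for all communication-optimal schemes. For exact schemes one can also linearize the individual encoders and keep their lengths, as shown in Appendix A.

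**Corollary 1.** *Given an exact scheme with randomness size $\eta$, there is a linear, perfectly secure scheme with the same assignment, normalized answer length $u/m$, and randomness size at most $\eta$, with the following properties.*

*(a) The user can decode from any $N_{\rm r}-1+\lceil m(\eta+K_{\rm c})/u\rceil$ servers.*

*(b) If in the given scheme any $N_{\rm r}$ answers and $Q$ determine the other answers, then the user can decode from any $N_{\rm r}$ servers.*

Linear coding is therefore exactly optimal among the schemes described in (b). By (4), these are all exact schemes whenever every $s$ servers store a common dataset.

In the rest of this section $K_{\rm c}=1$. Let $\tau(\mathbf Z)$ be the largest $t$ for which there are servers $n_1,\dots,n_t$ and datasets $k_1,\dots,k_t$ with $n_i\in\mathcal H_{k_i}$ and $n_j\notin\mathcal H_{k_i}$ for $j<i$. For $m=1$, the chain bound reads $\eta\ge\tau(\mathbf Z)-1$. The next theorem, proved in Appendix B, concerns typical assignments.

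**Theorem 3.** *Let $\mathcal H_1,\dots,\mathcal H_K$ be independent uniformly random $M$-subsets of $[N]$.*

*(a) If $m=1$ and $M\le N/2$, then for every positive integer $t\le N$,*

$$\Pr\big[\eta^\star(\mathbf Z)<\tfrac12\sqrt t-1\big]\le(3/4)^{\lfloor K/t\rfloor}.$$

*(b) Fix $L$, and let $b=L\log_2q$ be the message length in bits. If $K\ge N^4b^3$, then with probability at least $1-e^{-N^3b^2/4}$ every exact scheme of block length $L$ has $\eta\ge N_{\rm r}/m-1$.*

*(c) If $M=N/2$, then $\tau(\mathbf Z)<2\log_2(NK)+3$ with probability at least $1-(NK)^{-2}$.*

With high probability, part (a) gives $\eta^\star\ge\frac12\sqrt N-1$ when $K/N\to\infty$, and $\eta^\star\ge N^{1/2-o(1)}$ when $K=N$. The bound in (b) is attained by the polynomial scheme when $q\ge N+m$ and $m\mid L$. For polynomially bounded $K$, both exceed the chain bound exponentially.

The loads in Theorem 3 are only approximately equal. For $M=N/2$, adding the complement of each $\mathcal H_k$ as a new dataset makes the assignment exactly balanced. The proofs of (a) and (b) still apply, and the bound in (c) at most doubles.

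The following explicit example is proved in Appendix C.

**Theorem 4.** *Let $N=K=2^r-1$ with $r\ge2$, and index servers and datasets by the nonzero vectors of $\mathbb F_2^r$. Let server $x$ store dataset $y$ when $\langle x,y\rangle=1$. This assignment is balanced, with $M=2^{r-1}$. Take $m=1$.*

*(a) If $q$ is even, then $\eta^\star(\mathbf Z)=r-1$.*

*(b) If $q$ is odd and $r$ exceeds an absolute constant, then $\eta^\star(\mathbf Z)\ge N^{0.27}$.*

In particular, a converse argument that is insensitive to the characteristic cannot give more than $r-1$ for this assignment, however large $q$ is.

Our last two results use Lemma 1 directly. The first, proved in Appendix D, shows that communication and randomness cannot always be minimized together.

**Theorem 5.** *For every $r\ge2$ there is a balanced assignment with $K=N=2^{r+1}-2$, $m=1$ and $\tau(\mathbf Z)\le2r$, such that*

$$\eta^\star(\mathbf Z)\ge(N+2)/4.$$

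*The same assignment admits a zero-error, perfectly secure scheme with $R<3N_{\rm r}$ and $\eta\le2r-2$.*

This also shows that the inequality in Theorem 2 can be strict.

The second result, proved in Appendix E, concerns the case in which the assignment may be designed. The non-minimum computation cost was left open in [1] and studied in [6], where the converse is $\lceil mN/M\rceil/m-1$.

**Theorem 6.** *If $N\mid K$ and $m\ge2s$, then*

$$\min_{\mathbf Z\text{ balanced}}\eta^\star(\mathbf Z)=\frac{N-s\lfloor N/M\rfloor}{m}-1,$$

*and an exact linear scheme attains this value.*

Some condition on $m$ is needed. For $m=1$ and $N=3M/2$, randomness size $1$ is achievable [1, Theorem 6], whereas the formula gives $M/2$.

## IV. Proof of Theorem 2

Fix an $\epsilon$-scheme with $\epsilon>0$ small. We construct an admissible subspace of normalized rank at most $H(X\mid Q)/L+\delta$. The theorem then follows from (5).

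For random variables $A,B$ on a finite $\mathbb F_p$-vector space, with independent copies $A',B'$, the entropic Ruzsa distance is

$$d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B).$$

It is nonnegative and symmetric, and it satisfies the triangle inequality. We use the following theorem of Gowers, Green, Manners and Tao, in which $U_{\mathcal Y}$ is uniform on $\mathcal Y$.

**Lemma 3** ([13, Theorem 1.3]). *There is a constant $c_p$, depending only on $p$, such that for all $A,B$ as above some subspace $\mathcal Y$ satisfies $d[A;U_{\mathcal Y}]\le c_p\,d[A;B]$ and $d[B;U_{\mathcal Y}]\le c_p\,d[A;B]$.*

The constant does not depend on the dimension. This is what allows $L$ to be unbounded.

### A. Fixing the key

Let

$$e(\theta)=\sum_kH(X\mid X_{\mathcal F_k},\Sigma,Q=\theta)+\sum_{|\mathcal A|=N_{\rm r}}H(\Sigma\mid X_{\mathcal A},Q=\theta).$$

By (2) and the proof of (4), $\mathbb E[e(Q)]\le c\epsilon L$, where $c$ depends only on $N$ and $K$. Choose $\theta$ such that

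$$H(X\mid Q=\theta)+e(\theta)/\sqrt\epsilon\le H(X\mid Q)+c\sqrt\epsilon\,L.$$

Since $H(X\mid Q)\le KL$, we get $e(\theta)\le\delta L$.

Let $x(w)$ be the transcript given $Q=\theta$, and put $y(w)=(x(w),\sigma(w))$. For all $k$ and $|\mathcal A|=N_{\rm r}$ we now have

$$H\big(y(W)\mid x_{\mathcal F_k}(W),\sigma(W)\big)\le\delta L, \tag{8}$$

$$H\big(\sigma(W)\mid x_{\mathcal A}(W)\big)\le\delta L, \tag{9}$$

$$H\big(y(W)\big)\le H(X\mid Q)+\delta L. \tag{10}$$

### B. The transcript is approximately additive

Let $W'$ be an independent copy of $W$. Set

$$\alpha=y(W),\qquad\beta=y(W'),\qquad\gamma=y(W+W').$$

For $0\le k\le K$, let $W^{(k)}=W+(W'_1,\dots,W'_k,0,\dots,0)$. Each $W^{(k)}$ is uniform on $\mathcal V$.

The pair $(y(W^{(k-1)}),W')$ determines $\sigma(W^{(k)})$. It also determines $x_{\mathcal F_k}(W^{(k)})$, which equals $x_{\mathcal F_k}(W^{(k-1)})$. Hence (8) gives

$$H\big(y(W^{(k)})\mid y(W^{(k-1)}),W'\big)\le\delta L.$$

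Summing over $k$ yields $H(\gamma\mid\alpha,W')\le\delta L$. By symmetry, $H(\gamma\mid W,\beta)\le\delta L$.

The variables $W$ and $W'$ remain independent given $(\alpha,\beta)$. Therefore

$$I(\gamma;W\mid\alpha,\beta)\le I(\gamma,W';W\mid\alpha,\beta)=I(\gamma;W\mid\alpha,W')\le\delta L.$$

It follows that

$$H(\gamma\mid\alpha,\beta)=H(\gamma\mid W,\beta)+I(\gamma;W\mid\alpha,\beta)\le\delta L.$$

As $W+W'$ is uniform, $H(W+W'\mid\gamma)=H(W\mid\alpha)$. We conclude that

$$H(W+W'\mid\alpha,\beta)\le H(W\mid\alpha)+\delta L. \tag{11}$$

### C. Finding the subspace

Let $A_a$ be distributed as $W$ given $y(W)=a$. Inequality (11) says exactly that

$$\mathbb E_{a,b}\,d[A_a;-A_b]\le\delta L,$$

where $a,b$ are independent and distributed as $\alpha$.

Fix $b$ with $\mathbb E_a\,d[A_a;-A_b]\le\delta L$, and then $a_0$ with $d[A_{a_0};-A_b]\le\delta L$. Lemma 3 gives a subspace $\mathcal Y$ with $d[-A_b;U_{\mathcal Y}]\le\delta L$. By the triangle inequality,

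$$\mathbb E_a\,d[A_a;U_{\mathcal Y}]\le\delta L. \tag{12}$$

Let $\pi:\mathcal V\to\mathcal V/\mathcal Y$ be the quotient map. For any $A$,

$$d[A;U_{\mathcal Y}]=H(\pi A)+\tfrac12\big(\log|\mathcal Y|-H(A)\big),\qquad H(A)\le H(\pi A)+\log|\mathcal Y|.$$

So both $H(\pi A)$ and $\log|\mathcal Y|-H(A)$ are at most $2d[A;U_{\mathcal Y}]$. Averaging and using (12), we obtain

$$H(\pi W\mid\alpha)\le\delta L,\qquad\log|\mathcal Y|\le H(W\mid\alpha)+\delta L.$$

The second inequality is equivalent to $H(\alpha)\le H(\pi W)+\delta L$. Together with the first and with (10), it gives

$$H(\alpha\mid\pi W)\le\delta L,\qquad\log|\mathcal V/\mathcal Y|=H(\pi W)\le H(X\mid Q)+\delta L. \tag{13}$$

### D. Restoring exact decodability

Let $\pi_nW=W\bmod(\mathcal Y+\mathcal J_n)$. The dimension formula for $\mathcal Y\cap\mathcal J_n$ shows that $W\bmod\mathcal J_n$ and $\pi W$ are independent given $\pi_nW$. Since $x_n(W)$ is a function of $W\bmod\mathcal J_n$,

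$$H(x_n(W)\mid\pi_nW)=H(x_n(W)\mid\pi W)\le\delta L$$

by (13). Combining this with (9), for every $|\mathcal A|=N_{\rm r}$,

$$\log\Big|\sigma\Big(\bigcap_{n\in\mathcal A}(\mathcal Y+\mathcal J_n)\Big)\Big|=H\big(\sigma(W)\mid(\pi_nW)_{n\in\mathcal A}\big)\le\delta L.$$

Let $\mathcal D\subseteq(\mathbb F_q^L)^{K_{\rm c}}$ be the sum over all $\mathcal A$ of the subspaces on the left. Then $\log|\mathcal D|\le\delta L$. Let $\mathcal D'\subseteq\mathbb F_q^L$ be the $\mathbb F_q$-span of the $K_{\rm c}$ components of the vectors in a basis of $\mathcal D$. Its dimension is at most $\delta L$.

Choose an $\mathbb F_q$-complement $\mathcal G$ of $\mathcal D'$, of dimension $L'\ge(1-\delta)L$. Restrict all messages to $\mathcal G$, which gives the same problem with block length $L'$. Put $\mathcal Y'=\mathcal Y\cap\mathcal G^K$.

If $v\in\bigcap_{n\in\mathcal A}\big(\mathcal Y'+(\mathcal J_n\cap\mathcal G^K)\big)$, then $\sigma(v)\in\mathcal D\cap\mathcal G^{K_{\rm c}}=\{0\}$. Hence $\mathcal Y'$ is admissible. Moreover $|\mathcal G^K/\mathcal Y'|\le|\mathcal V/\mathcal Y|$. By (13), the bound $H(X\mid Q)\le KL$, and (5),

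$$\lambda(\mathbf Z)\le\frac{H(X\mid Q)+\delta L}{(1-\delta)L}\le\frac{H(X\mid Q)}L+\delta\le\eta+K_{\rm c}+\delta.$$

Letting $\epsilon\to0$ proves Theorem 2. ∎

## V. Conclusions

Optimal communication forces the transcript of a secure computing scheme to be linear, and the resulting converse is stable under vanishing error, leakage and excess rate. This makes rank methods available against arbitrary codes. They show that the chain bound is exponentially loose on almost all assignments and that the answer depends on the characteristic of the field.

Three questions remain open. We have not shown that linear encoders attain $\eta^\star(\mathbf Z)$ for every assignment. For unbounded block length, the key size of a typical assignment is only placed between about $\sqrt N$ and $N$. Finally, Theorem 6 does not cover $m<2s$.

## Appendix A: Proof of Corollary 1

Take $\mathcal Y=\mathcal Y_\theta$ from Theorem 1, with $\rho(\mathcal Y)\le\eta+K_{\rm c}$. Let $\kappa=\dim\mathcal V/\mathcal Y$ and $c=(uL/m)\log_pq$. The cut-set bound and (2) force some answers to have length exactly $uL/m$, so $c$ is an integer. Let $\mathcal U_n$ be the space of linear functionals vanishing on $\mathcal Y+\mathcal J_n$.

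Run $e$ instances of the problem in parallel, and regard them as one instance over $\mathbb F_{p^e}$. Let server $n$ send $c$ generic functionals from $\mathcal U_n\otimes\mathbb F_{p^e}$. By Rado's theorem [22], for large $e$ there is a choice for which the answers of every set $\mathcal A$ have rank

$$\min_{\mathcal B\subseteq\mathcal A}\Big(\dim\sum_{n\in\mathcal B}\mathcal U_n+c\,|\mathcal A\setminus\mathcal B|\Big). \tag{14}$$

If this rank is $\kappa$, the answers determine the input modulo $\mathcal Y$, and hence determine $\Sigma$.

For (a), let $\mathcal B$ attain the minimum. The servers outside $\mathcal B$ contribute rank at most $c|\mathcal A\setminus\mathcal B|$, so the answers of $\mathcal B$ span the whole extension of $\sum_{n\in\mathcal B}\mathcal U_n$. If $|\mathcal B|\ge N_{\rm r}$, they determine $\Sigma$ by (6). Otherwise (14) is at least $c(|\mathcal A|-N_{\rm r}+1)$. For the stated size of $\mathcal A$, this is at least $\kappa$.

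For (b), let $|\mathcal A|=N_{\rm r}$. Given $Q=\theta$, the original answer $X_n$ is a function of the functionals in $\mathcal U_n$ and takes at most $p^c$ values. So every term in (14) is at least the base-$p$ entropy of $X_{\mathcal A}$ given $Q=\theta$. By hypothesis, that entropy is $\kappa$.

In both cases Lemma 2 supplies security with randomness size at most $\eta$. ∎

## Appendix B: Proof of Theorem 3

Let $K_{\rm c}=1$, let $\mathcal Y$ be admissible, and put $\ell=L\log_pq$ and $\mathcal C=\mathcal V/\mathcal Y$. Let $\mathcal E_k\subseteq\mathcal C$ be the image of the inputs supported on dataset $k$. Let $\pi_n:\mathcal C\to\mathcal V/(\mathcal Y+\mathcal J_n)$ be the quotient map.

The map $\sigma$ descends to $\mathcal C$ and is injective on $\mathcal E_k$, so $\dim\mathcal E_k=\ell$. We also have the following two properties.

- **(P1)** $\pi_n(\mathcal E_k)=0$ for $n\in\mathcal F_k$.
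- **(P2)** For every $m$-set $\mathcal T\subseteq\mathcal H_k$, the maps $\pi_n$ with $n\in\mathcal T$ are jointly injective on $\mathcal E_k$.

The first is immediate, and the second follows from (6) with $\mathcal A=\mathcal F_k\cup\mathcal T$.

A *frame of size $t$* consists of a space $\mathcal C$, subspaces $\mathcal E_1,\dots,\mathcal E_t$ of a common dimension $\ell>0$, and linear maps $\pi_1,\dots,\pi_t$ on $\mathcal C$ with $\pi_i$ injective on $\mathcal E_i$. Its *ratio* is $\dim\mathcal C/\ell$. For $m=1$, any pairs $(n_i,k_i)$ with $n_i\in\mathcal H_{k_i}$ give a frame of ratio $\rho(\mathcal Y)$. The next lemma is the block form of the usual product inequality for minrank [16], [17].

**Lemma 4.** *Suppose two frames of size $t$ satisfy $\pi_i(\mathcal E_j)=0$ or $\pi'_i(\mathcal E'_j)=0$ for each $i\ne j$. Then the product of their ratios is at least $t$.*

*Proof.* The map $\pi_i\otimes\pi'_i$ is injective on $\mathcal E_i\otimes\mathcal E'_i$ and vanishes on $\mathcal E_j\otimes\mathcal E'_j$ for $j\ne i$. These $t$ subspaces of $\mathcal C\otimes\mathcal C'$ are therefore independent. ∎

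### A. Part (a)

First suppose $K=t$. Independently for each $k$, choose $n_k$ uniformly from $\mathcal H_k$. Let $\mathcal H'_k$ consist of $n_k$ and a uniformly random $(M-1)$-subset of $\mathcal F_k$. By symmetry, $\mathbf Z'=(\mathcal H'_k)_k$ has the same distribution as $\mathbf Z$. The $n_k$ are independent and uniform on $[N]$, and $\mathcal H_k\cap\mathcal H'_k=\{n_k\}$.

Let $\nu$ be the number of distinct values among the $n_k$, and keep one dataset for each value. For two kept datasets $i\ne j$, server $n_i$ lies outside $\mathcal H_j$ or outside $\mathcal H'_j$. By (P1) and Lemma 4,

$$\lambda(\mathbf Z)\,\lambda(\mathbf Z')\ge\nu.$$

We have $\mathbb E[\nu]\ge N(1-e^{-t/N})\ge0.63t$ and $\nu\le t$. Hence $\Pr[\nu\ge t/4]\ge1/2$. On this event one of the two factors is at least $\sqrt t/2$. They have the same distribution, so $\Pr[\lambda(\mathbf Z)\ge\sqrt t/2]\ge1/4$.

For general $K$, note that deleting datasets cannot increase $\lambda$: intersect $\mathcal Y$ with the remaining coordinates. Apply the above bound to $\lfloor K/t\rfloor$ disjoint groups of datasets, which are independent, and use Theorem 2.

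### B. Part (b)

Suppose an exact scheme has $\eta<N_{\rm r}/m-1$. Theorem 1 gives an admissible $\mathcal Y$ with

$$\dim\mathcal C\le\kappa:=\lfloor(\ell N_{\rm r}-1)/m\rfloor.$$

Put $\mathcal K_n=\ker\pi_n$. After adding a common direct summand to $\mathcal C$ and to every $\mathcal K_n$, we may assume $\mathcal C=\mathbb F_p^\kappa$.

For any tuple $(\mathcal K_n)_{n\in[N]}$ of subspaces of $\mathbb F_p^\kappa$, let $g(\mathcal S)=\operatorname{codim}\bigcap_{n\in\mathcal S}\mathcal K_n$. Call a set $\mathcal F$ of $N_{\rm r}-m$ servers *good* if $g(\mathcal F\cup\mathcal T)\ge g(\mathcal F)+\ell$ for every $m$-set $\mathcal T$ disjoint from $\mathcal F$. By (P1) and (P2), every $\mathcal F_k$ is good for the tuple obtained from the scheme.

Now fix an arbitrary tuple. The function $g$ is monotone and submodular. Its average $\bar g(j)$ over $j$-sets is therefore concave, with $\bar g(0)=0$. For a uniformly random $\mathcal F$,

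$$\ell\Pr[\mathcal F\text{ is good}]\le\bar g(N_{\rm r})-\bar g(N_{\rm r}-m)\le\frac{m}{N_{\rm r}}\,\bar g(N_{\rm r})\le\frac{m\kappa}{N_{\rm r}}\le\ell-\frac1{N_{\rm r}}.$$

Since $\ell\le b$, all $K$ sets $\mathcal F_k$ are good with probability at most $e^{-K/(Nb)}\le e^{-N^3b^2}$. There are at most $p^{N\kappa^2}\le2^{N^3b^2}$ tuples. The union bound and $1-\ln2>1/4$ complete the proof.

### C. Part (c)

A random half of $[N]$ avoids $i-1$ given servers with probability at most $2^{-(i-1)}$. The servers in a chain are distinct, and so are its datasets. Hence

$$\Pr[\tau\ge t]\le(NK)^t\,2^{-t(t-1)/2}.$$

For $t=\lceil2\log_2(NK)+3\rceil$, this is at most $2^{-t}\le(NK)^{-2}$. ∎

## Appendix C: Proof of Theorem 4

Here $N_{\rm r}=2^{r-1}$. Any $N_{\rm r}$ distinct nonzero vectors span $\mathbb F_2^r$.

*Part (a).* Take $r\mid L$, so that the additive group $\mathbb F_q^L$ can be regarded as a vector space over $\mathbb F_{2^r}$. Let $\beta_1,\dots,\beta_r$ be a basis of $\mathbb F_{2^r}$ over $\mathbb F_2$. Put $\beta(y)=\sum_i\beta_iy_i$, which is nonzero for $y\ne0$, and define

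$$S_i=\sum_yy_i\,\beta(y)^{-1}W_y,\qquad i\in[r].$$

Server $x$ sends $\sum_ix_iS_i$. The coefficient of $W_y$ in this answer is $\langle x,y\rangle\beta(y)^{-1}$, so the server can compute it. Any $N_{\rm r}$ answers determine all $S_i$, and $\sum_i\beta_iS_i=\Sigma$. Lemma 2 gives $\eta^\star\le r-1$.

For the converse, use the frame given by the pairs $(e_i,e_i)$, where $e_1,\dots,e_r$ are the unit vectors. It satisfies $\pi_i(\mathcal E_j)=0$ for $i\ne j$. Lemma 4, with a one-dimensional second frame, gives $\lambda\ge r$. Now apply Theorem 2.

*Part (b).* Identify vectors with subsets of $[r]$. Let $\omega=2j+1$ be the largest odd integer not exceeding $0.3r$. The pairs $(x,x)$ with $|x|=\omega$ give a frame of size $\binom r\omega$. In this frame $\pi_x(\mathcal E_y)=0$ whenever $|x\cap y|$ is even.

For the second frame, consider the polynomial of degree $j$

$$P(z)=\binom{(z-1)/2}{j}.$$

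It vanishes at $1,3,\dots,\omega-2$, and $P(\omega)=1$. Since $p$ is odd, $(z-1)/2$ is a $p$-adic integer for every integer $z$, and therefore so is $P(z)$. Consequently $P(z)=\sum_{i\le j}c_i\binom zi$, where the coefficients $c_i$ are iterated differences of such values and can be reduced modulo $p$.

The matrix $\big(P(|x\cap y|)\big)_{x,y}$ over $\mathbb F_p$ equals

$$\sum_{\mathcal S\subseteq[r],\ |\mathcal S|\le j}c_{|\mathcal S|}\,\mathbf 1[\mathcal S\subseteq x]\,\mathbf 1[\mathcal S\subseteq y],$$

so its rank is at most $\sum_{i\le j}\binom ri$. Its column space, the lines spanned by its columns, and the coordinate maps form a frame. In this frame $\pi'_x(\mathcal E'_y)=0$ whenever $x\ne y$ and $|x\cap y|$ is odd. Lemma 4 gives

$$\lambda(\mathbf Z)\ge\binom r\omega\Big/\sum_{i\le j}\binom ri\ge2^{(h(0.3)-h(0.15)-o(1))r},$$

where $h$ is the binary entropy function. Since $h(0.3)-h(0.15)>0.271$, Theorem 2 completes the proof. ∎

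## Appendix D: Proof of Theorem 5

*Assignment.* For each level $i\in[r]$, take two groups $\mathcal G_{i,0},\mathcal G_{i,1}$ of $2^{r-i}$ servers each. For a binary string $v$ of length $j-1$, where $j\in[r]$, put

$$\mathcal S_v=\bigcup_{i<j}\mathcal G_{i,v_i},\qquad\mathcal F_v=\mathcal S_v\cup\mathcal G_{j,0}\cup\mathcal G_{j,1}.$$

Introduce two datasets of level $j$, each stored exactly outside $\mathcal F_v$. Every $\mathcal F_v$ has $2^r$ elements, so $N_{\rm r}=2^r+1$.

A server of level $i$ lies in $2^{i-1}+\sum_{j>i}2^{j-2}=2^{r-1}$ of the sets $\mathcal F_v$. Thus the assignment is balanced. Servers in one group store the same datasets, so $\tau\le2r$.

*Converse.* Let $\phi(\mathcal S)=H(X\mid X_{\mathcal S},Q)/L$. This function is nonincreasing and supermodular. By (3) and (4), $|\phi(\mathcal F_v)-1|\le\delta$ for all $v$.

If $v$ has length at most $r-2$, then $\mathcal S_{v0}\cap\mathcal S_{v1}=\mathcal S_v$ and $\mathcal S_{v0}\cup\mathcal S_{v1}=\mathcal F_v$. Supermodularity gives

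$$\phi(\mathcal S_v)-1\ge\big(\phi(\mathcal S_{v0})-1\big)+\big(\phi(\mathcal S_{v1})-1\big)-\delta. \tag{15}$$

If $v$ has length $r-1$, let $v^-$ be $v$ without its last bit, and let $n$ be a server of level $r$. Then $\mathcal S_v\subseteq\mathcal F_{v^-}$, $n\notin\mathcal F_{v^-}$, and $\mathcal S_v\cup\{n\}\subseteq\mathcal F_v$. By (3),

$$\phi(\mathcal S_v)\ge H(X_n\mid X_{\mathcal F_{v^-}},Q)/L+\phi(\mathcal F_v)\ge2-\delta.$$

Iterating (15) gives $\phi(\emptyset)-1\ge2^{r-1}-\delta$. By (5), $\eta^\star\ge2^{r-1}=(N+2)/4$.

*A scheme with more communication.* For $j<r$, let $A_j$ be the sum of the messages of level at most $j$. Every server of level greater than $j$ can compute $A_j$. Each dataset of level greater than $j$ is stored by exactly one of $\mathcal G_{j,0},\mathcal G_{j,1}$. Let $B_{j,0}$ and $B_{j,1}$ be the two corresponding sums. Then

$$\Sigma=A_j+B_{j,0}+B_{j,1}.$$

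A server in $\mathcal G_{i,c}$ sends $A_1,\dots,A_{i-1}$, and also $B_{i,c}$ if $i<r$.

A set of $2^r+1$ servers meets both groups at some level, because $\sum_i2^{r-i}<2^r$. Let $j$ be the first such level. At most $2^r$ of the responding servers have level at most $j$, so one of them has a greater level. The user therefore receives $A_j$, $B_{j,0}$ and $B_{j,1}$.

The communication cost satisfies

$$R\le N_{\rm r}+\sum_i(i-1)2^{r-i+1}\le N_{\rm r}+2^{r+1}<3N_{\rm r}.$$

All answers are linear functions of $\Sigma$, the $A_j$ and the $B_{j,0}$, which are $2r-1$ sums. Lemma 2 gives $\eta\le2r-2$. ∎

## Appendix E: Proof of Theorem 6

Put $a=\lfloor N/M\rfloor$.

*Achievability.* Split the servers into $a$ blocks, each of size at least $M$. Give a block of size $N_i$ its own $N_iK/N$ datasets, assigned cyclically with replication $M$. This assignment is balanced.

In each block, run the polynomial scheme tolerating $s$ stragglers. Its normalized rank is at most $(N_i-s)/m$. The total is at most $(N-as)/m$, and Lemma 2 gives the stated randomness size.

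*Converse.* Consider a sequence of storage sets $\mathcal H_{k_1},\mathcal H_{k_2},\dots$ that covers $[N]$. Let $\mathcal T_i$ be the set of servers first covered at step $i$. Later sets $\mathcal T_j$ lie in $\mathcal F_{k_i}$, so the chain rule and (3) give

$$H(X\mid Q)\ge\sum_iH(X_{\mathcal T_i}\mid X_{\mathcal F_{k_i}},Q)\ge\Big(\frac1m\sum_i\min\{m,|\mathcal T_i|\}-\delta\Big)L.$$

This is the chain argument of [1], [6]. It remains to find a good sequence in every balanced assignment.

Say that a step *costs* $(s-\mu)_+$ if its set contains $\mu$ servers covered earlier. Then $\sum_i\min\{m,|\mathcal T_i|\}$ equals $N$ minus the total cost. By (5), it suffices to find a covering sequence of cost at most $as$. Suppose there is none.

Take any covering sequence. Let $\mathcal H^1,\dots,\mathcal H^c$ be its members of positive cost, and let $\mathcal D_i\subseteq\mathcal H^i$ be the servers first covered by $\mathcal H^i$. Write $\sum_i|\mathcal D_i|=cM-\mu$. The cost is $cs-\mu>as$, so $c>a$ and $\mu<(c-a)s$. Thus

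$$(a+1)M>N\ge cM-\mu>cM-(c-a)s.$$

This gives $(c-a)m<M\le3m/2$. Hence $c=a+1$, $\mu<s$ and $N<cM$. Fewer than $s$ servers lie outside $\bigcup_i\mathcal D_i$. It follows that every dataset $k$ satisfies

$$\sum_i|\mathcal H_k\cap\mathcal D_i|>M-s\ge2s. \tag{16}$$

Now consider the sequence $\mathcal H_k,\mathcal H^1,\dots,\mathcal H^c$, followed by all storage sets. The later sets cost nothing by (16), so the total cost is at most

$$(c+1)s-\sum_i\min\{s,|\mathcal H_k\cap\mathcal D_i|\}.$$

The cost exceeds $as=(c-1)s$, so the sum in this expression is less than $2s$. Comparing with (16), some $i$ has $|\mathcal H_k\cap\mathcal D_i|\ge s$. Call such an $i$ the *type* of dataset $k$.

Some type $i$ has at most $K/c<KM/N$ datasets. Since the assignment is balanced, every server stores a dataset of another type. List the sets $\mathcal H^j$ with $j\ne i$, followed by the storage sets of all datasets whose type is not $i$. This sequence covers $[N]$. Only its first $c-1$ members can have positive cost, so its cost is at most $(c-1)s=as$. This is a contradiction. ∎
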